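\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
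\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dep}{\mathrm d}
\newcommand{\inv}{^{-1}}

\title[Fourier transforms of orbital integrals in prime degree]
{Fourier transforms of semisimple orbital integrals on the Lie algebra of
$\SL_\ell$, in every residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50, 22E35}
\keywords{$p$-adic group, orbital integral, wild ramification, stationary phase}

\begin{document}

\begin{abstract}
Spice evaluated the Fourier transforms of the regular semisimple orbital
integrals on the Lie algebra of $\SL_2$ over a local field of odd residual
characteristic. We evaluate those of the regular elliptic orbital integrals
for $\GL_\ell$ and $\SL_\ell$, at all regular semisimple points, for every
prime $\ell$ and every non-Archimedean local field. With parabolic induction,
this settles all regular semisimple orbits for $\SL_2$ and $\SL_3$. For a
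wildly ramified orbit, the stable transform far from zero is an explicit
multiple of a sum of at most $\ell q$ roots of unity, where $q$ is the size of
the residue field. The sum is indexed by approximate roots of a characteristic
polynomial.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{History}

Formul\ae\ for supercuspidal characters usually contain Fourier transforms
$\hat\mu_X$ of semisimple orbital integrals, and are only as explicit as our
knowledge of these functions. For $\SL_2$ in odd residual characteristic $p$,
Spice \cite{spice:sl2} computed all their values by means of $p$-adic Bessel
functions, and the result is an ingredient of the character tables in
\cite{adss}. Everling \cite{everling} had earlier described the kernel of the
Fourier transform for $\mathfrak{sl}_2$, as an example of endoscopic transfer.
Spice's answer has three ranges. Close to zero there is a germ expansion. Far
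from zero there is a sum over a Weyl group, which vanishes off the conjugates
of one torus. For ramified orbits these ranges are separated by a `bad shell',
where Kloosterman sums occur.

In higher rank much is known under tameness hypotheses. Supercuspidal
characters in prime degree $\ell$ were computed in
\cite{cms,debacker,spice:sll,takahashi:un,takahashi:gl3,takahashi:gll} for
unramified or tamely ramified tori. Our formul\ae\ for such tori are the Lie
algebra counterparts of that work, and we do not claim that their shape is new.
Waldspurger \cite[Proposition VIII.1]{waldspurger:ltf} determined the behaviour
of $\hat\mu_X$ near infinity, and Spice \cite{spice:asymptotic} has quantified
and generalised this in the tame setting. For tame germs on $\GL_n$, see
Murnaghan \cite{murnaghan} and Kivinen--Tsai \cite{kivinen-tsai}.

Less is available for wildly ramified tori. Labesse \cite{labesse} gives a germ
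expansion for $\SL_2$ in all characteristics. Bushnell and Henniart
\cite{bh:jl} compare wild characters of $\GL_n$ and its inner forms at elements
whose determinant has valuation prime to $p$. We know of no published
evaluation of $\hat\mu_X$ on the whole regular set for wildly ramified $X$ of
arbitrary prime degree.

We give such an evaluation here, as part of a complete table for elliptic
orbits in prime degree $\ell$ (Theorem \ref{thm:main}). There is no hypothesis
on the local field, whose residual characteristic, or even characteristic, may
equal $\ell$. The principal new formula is Theorem \ref{thm:wild}. We do not
treat elliptic orbits in composite degree. For $\ell\ge5$, a non-elliptic orbit
is therefore covered only when none of its elliptic blocks has composite
degree.

\subsection{Outline of the paper}

We work on $\mathfrak{gl}_\ell$ until the last section. In
\S\S\ref{sec:notn}--\ref{sec:orbital} we fix notation and measures, and reduce
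the computation away from zero to an average over a compact group. The facts
about filtrations used there belong to Carayol's theory of very cuspidal
elements \cite{carayol}; we include the short proofs. A Gauss sum is evaluated
in \S\ref{sec:roots}.

The difference between $\SL_\ell$ and $\GL_\ell$ is measured by twisted orbital
integrals, which are the subject of \S\ref{sec:twisted}. That section quotes
the theory of automorphic induction, and also disposes of unramified orbits far
from zero.

Ramified orbits away from zero are treated in \S\ref{sec:ram}, by elementary
means. In place of the co-ordinates $\varphi_\theta$ of \cite{spice:sl2} we use
a family of companion matrices $W_Z$, parametrised by elements $Z$ of the field
generated by $X$. One application of stationary phase restricts the integral to
this family, and in the tame case that ends the computation. In the wild case a
second application is needed, along the family and at a different scale. Its
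critical points need not be near roots of the characteristic polynomial, so
that the vanishing theorem of \cite{spice:sl2} can fail (Example \ref{ex:Q2}).
It is restored beyond an explicit depth (Corollary \ref{cor:vanish}).

In \S\ref{sec:close} we find the expansion close to zero, with all its
coefficients. In \S\ref{sec:sl} we pass to $\SL_\ell$ and collect the results.

\section{Notation}
\label{sec:notn}

Let $F$ be a non-Archimedean local field, with ring of integers $R$, prime
ideal $\pp=\varpi R$, and residue field $\ff$ of order $q$ and characteristic
$p$. The valuation $\ord$, with $\ord(\varpi)=1$, is extended to an algebraic
closure, and $|x|=q^{-\ord(x)}$. The letter $\ell$ denotes a prime.

Fix an additive character $\Phi$ of $F$ that is trivial on $\pp$ but not on
$R$, and let $\bar\Phi$ be the resulting character of $\ff$. Any other
non-trivial character can be accommodated by rescaling the orbit. We give $F$,
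the matrix algebra $M_n=M_n(F)$, and separable extensions of $F$ the Haar
measures that are self-dual for $\Phi$ composed with the trace. Thus
$\meas(\pp^i)=q^{1/2-i}$. Monic polynomials of degree $n$ carry the product
measure on their coefficients.

For $W\in M_n$, let $c_W$ be the characteristic polynomial and $D(W)$ its
discriminant. We call $W$ \emph{regular} if $D(W)\ne0$ (so regular always means
regular semisimple), and \emph{elliptic} if in addition $c_W$ is irreducible.

\begin{defn}
For regular $W\in M_\ell$, put
\[
\dep(W)=\max_{y\in F}\ \min_{c_W(x)=0}\ord(x-y)
\quad\text{and}\quad
\Delta(W)=q^{-\ell(\ell-1)\dep(W)/2}.
\]
We say that $W$ is \emph{reduced} if the maximum is attained at $y=0$.
\end{defn}

Every regular element is the sum of a scalar and a reduced element. Since
$\ell$ is prime, a reduced elliptic $W$ has one of two \emph{types}. Either it
is \emph{ramified}, meaning that $\dep(W)\notin\Z$; or it is \emph{unramified},
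meaning that $\dep(W)\in\Z$ and the characteristic polynomial of
$\varpi^{-\dep(W)}W$ is irreducible modulo $\pp$. The type of any elliptic
element is that of a reduced translate.

\section{Tori and filtrations}
\label{sec:tori}

\begin{notn}
\label{notn:X}
Unless otherwise stated, $X\in M_\ell$ is reduced and elliptic, $\rho=\dep(X)$,
and $E=F[X]$. We write $\pp_E$, $\ff_E$, $\Tr$, and $\Nm$ for the prime ideal,
residue field, trace, and norm of $E$, and identify $M_\ell$ with $\End_F(E)$.
Put
\begin{align*}
A_\nu&=\{W:\ord(Wu)\ge\ord(u)+\nu\text{ for all }u\in E\},\\
\cS_\nu&=\{W:\ord(Wu)=\ord(u)+\nu\text{ for all }u\in E\},
\end{align*}
and $K=\cS_0$. Then $E^\times K=\bigcup_\nu\cS_\nu$.
\end{notn}

The lattice dual to $A_\nu$ under $\Phi\circ\tr$ is
$A_{(-\nu)+}=\bigcup_{\nu'>-\nu}A_{\nu'}$. \emph{Leading terms} are taken in
the graded algebra $\bigoplus A_\nu/A_{\nu+}$. If $X$ is unramified, its pieces
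are $\varpi^i\End_\ff(\ff_E)$. If $X$ is ramified and $\Pi$ is a uniformiser of
$E$, its pieces are $\ff^{\Z/\ell}\Pi^i$. In that case
$\Pi a\Pi\inv=\sigma(a)$, where $\sigma$ is the cyclic shift, and the trace in
degree $0$ is the sum of the co-ordinates.

\begin{lemma}
\label{lem:comm}
A leading term commutes with that of $X$ if and only if it comes from $E$.
Hence $[X,W]\in A_{\rho+\nu}$ if and only if $W\in E+A_\nu$.
\end{lemma}

\begin{proof}
In the unramified case, $\ff_E$ is its own commutant. In the ramified case,
$\sigma^{\ell\rho}a=a$ only for constant $a$. The second statement follows by
subtracting leading terms repeatedly.
\end{proof}

\begin{lemma}
\label{lem:unique}
Let $Y$ be reduced and elliptic, of the same type as $X$. The conjugates of $Y$
in $\cS_{\dep(Y)}$ form one $K$-orbit, and the $g$ with
$g\inv Yg\in\cS_{\dep(Y)}$ form one coset of $E^\times K$.
\end{lemma}

\begin{proof}
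Choose a reduced $Z\in E\setminus F$ of valuation $\dep(Y)$. The linear map
$F[Y]\to E$ given by $Y^k\mapsto Z^k$, for $0\le k<\ell$, preserves $\ord$. So
$Y$ has a conjugate $W\in\cS_{\dep(Y)}$.

For any such $W$, the basis $(W^k1)_{0\le k<\ell}$ of $E$ is \emph{orthogonal}:
the valuation of a linear combination is the least valuation of a term. Indeed,
either the valuations of the basis vectors are distinct modulo $\Z$, or the
leading term of $\varpi^{-\dep(Y)}W$ acts irreducibly on $\ff_E$. Thus
$x\mapsto x1$ is an isometry $F[W]\to E$, and the centraliser $F[W]^\times$
lies in $E^\times K$. If $W'$ is another such conjugate, then
$W^k1\mapsto W'^k1$ is an element of $K$ that conjugates $W$ to $W'$. Both
claims follow.
\end{proof}

\begin{notn}
\label{notn:ram}
When $X$ is ramified, put $v=\ell\ord$, $r=v(X)$, $\PP^i=A_{i/\ell}$, and
$U^i=1+\PP^i$ for $i\ge1$. For a polynomial, put
$v_s(\sum a_kt^k)=\min_k(v(a_k)+ks)$.
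\end{notn}

\begin{lemma}
\label{lem:cong}
Let $X$ be ramified, $s$ prime to $\ell$, $i\ge1$, and $W,W'\in\cS_{s/\ell}$.
\begin{enumerate}
\item The orbit $\Ad(K)W$ meets $W'+\PP^{s+i}$ if and only if
$v_s(c_W-c_{W'})\ge\ell s+i$.
\item That orbit meets exactly $n_i=(q-1)^{\ell-1}q^{(\ell-1)(i-1)}$ cosets of
$\PP^{s+i}$, each in a single $U^i$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The bases $(W^k1)$ and $(W'^k1)$ are orthogonal, as above. If
$W'-W\in\PP^{s+i}$, then
$(c_W-c_{W'})(W')=c_W(W')-c_W(W)\in\PP^{\ell s+i}$. Applying this operator to
$1$ gives the inequality. Conversely, let $g\in K$ carry the first basis to the
second. Then $gWg\inv-W'$ kills $W'^k1$ for $k<\ell-1$, and sends
$W'^{\ell-1}1$ to $(c_{W'}-c_W)(W')1$. This proves (1).

If $W'-W\in\PP^{s+i}$, then $g\in U^i$, so each intersection in (2) is one
$U^i$-orbit. Their number is the index of $U^i(F[W]^\times\cap K)$ in $K$,
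which is $(q-1)^\ell q^{\ell(i-1)}/\bigl((q-1)q^{i-1}\bigr)$.
\end{proof}

\section{Orbital integrals}
\label{sec:orbital}

\subsection{Measures and induction}

In this subsection, $X$ is any regular element of $M_n$. On the regular set,
$W\mapsto c_W$ is a submersion whose fibres are the conjugacy classes.

\begin{defn}
The orbital integral $\mu_X=\mu_{c_X}$ is the quotient measure on the fibre
through $X$, so that $\int f(W)\,dW=\int\mu_a(f)\,da$. For
$f\in C_c^\infty(M_n)$ and a distribution $T$, put
$\hat f(W)=\int f(Y)\Phi(\tr WY)\,dY$ and $\hat T(f)=T(\hat f)$.
\end{defn}

A formula for $\hat T(Y)$ on an open set of regular elements asserts that
$\hat T$ is represented there by the given locally constant function. For
$x,y\in F$ and $c\in F^\times$, the definitions give
\begin{equation}
\label{eq:translate}
\begin{aligned}
\hat\mu_{X+x}(Y+y)&=\Phi(x\tr Y+y\tr X+nxy)\,\hat\mu_X(Y),\\
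\hat\mu_{cX}(Y)&=|c|^{n(n-1)/2}\hat\mu_X(cY).
\end{aligned}
\end{equation}
So we lose nothing by taking $X$ and $Y$ reduced.

We recall parabolic induction (cf.\ \cite[\S13]{kottwitz}). Let
$\alpha=(\alpha_1,\dots,\alpha_k)$ be a composition of $n$, and $\nn_\alpha$
the corresponding nilradical. For block-diagonal $W$, put
\[
f_\alpha(W)=\int_{\GL_n(R)}\int_{\nn_\alpha}f(g(W+N)g\inv)\,dN\,dg.
\]
For invariant distributions $T_i$ on $M_{\alpha_i}$, put
$(T_1*\dots*T_k)(f)=(T_1\otimes\dots\otimes T_k)(f_\alpha)$. Since $\nn_\alpha$
is the annihilator of its parabolic subalgebra, $*$ commutes with the Fourier
transform.

The flags stable under a regular matrix correspond to the ordered
factorisations of its characteristic polynomial, and the map that forgets the
flag has a product of resultants as its Jacobian. So we may normalise
$dN\,dg$ in such a way that, if the $T_i$ are given by functions of the
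characteristic polynomial, then their product is given by
\begin{equation}
\label{eq:ind}
(T_1*\dots*T_k)(b)=\sum_{\substack{b=b_1\cdots b_k\\ \deg b_i=\alpha_i}}
\ \prod_iT_i(b_i)\prod_{i<j}|\Res(b_i,b_j)|\inv,
\end{equation}
the $b_i$ being monic. This holds in any characteristic. It holds on all of
$M_n$ if the $T_i$ are bounded functions, and near a given regular class if the
$T_i$ are functions near its factors. Multiplication of polynomials has the
same Jacobian. Applying \eqref{eq:ind} to characteristic functions of shrinking
neighbourhoods therefore gives $\mu_{a_1\cdots a_k}=\mu_{a_1}*\dots*\mu_{a_k}$
when $a_1\cdots a_k$ is separable, and so
\begin{equation}
\label{eq:blocks}
\hat\mu_{a_1\cdots a_k}=\hat\mu_{a_1}*\dots*\hat\mu_{a_k}.
\end{equation}
For $n=1$ we have $\hat\mu_x(y)=\Phi(xy)$.

\subsection{Reduction to a compact group}

We return to Notation \ref{notn:X}. Let $\cC$ be the set of characteristic
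polynomials of reduced elliptic elements with the same type and depth as $X$.
Let $V=\mu_X(\Ad(K)X)$; by Lemma \ref{lem:unique}, this is $\mu_X(\cS_\rho)$.

Suppose that $X$ is ramified. Up to a null set, $\cC$ consists of the
polynomials $t^\ell+\sum a_jt^{\ell-j}$ with $\ord(a_j)\ge\lceil j\rho\rceil$
and $\ord(a_\ell)=r$. Since
$\sum_{0<j<\ell}\lceil j\rho\rceil=(\ell-1)(r+1)/2$, we get the first of
\begin{equation}
\label{eq:volumes}
\meas(\cC)=(q-1)q^{-((\ell+1)r+1)/2},\qquad
V=(q-1)^{\ell-1}q^{-(\ell-1)(r+1)/2}.
\end{equation}
For the second, the congruence in Lemma \ref{lem:cong}(1) divides $\cC$ into
$(q-1)q^{i-1}$ classes of equal measure. The pre-image of each in $\cS_\rho$
has measure $n_i\meas(\PP^{r+i})=n_iq^{\ell(1/2-r-i)}$. The ratio of these two
measures is independent of $i$, and so equals $V$.

If $X$ is unramified and $\rho=0$, then $W\mapsto c_W$ is a submersion modulo
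$\pp$ at $X$, so $V=q^{-\ell(\ell-1)/2}[\GL_\ell(\ff):\ff_E^\times]$. By
scaling, in all cases $V$ depends only on the type and depth of $X$.

Let $\varphi(W)$ be the average of $\Phi(\tr XkWk\inv)$ over $k\in K$. Cutting
the orbit of $X$ into translates of $\Ad(K)X$ gives
\begin{equation}
\label{eq:cut}
\hat\mu_X(f)=V\sum_{g\in\GL_\ell(F)/E^\times K}\int f(Y)\varphi(g\inv Yg)\,dY.
\end{equation}
Only finitely many terms are non-zero, because $\hat f$ has compact support.

\begin{prop}
\label{prop:local}
\leavevmode
\begin{enumerate}
\item Let $Y$ be regular, with $\dep(X)+\dep(Y)\le0$. Then $\hat\mu_X(Y)=0$
unless $Y$ is elliptic of the same type as $X$. If it is, and if it is reduced
and lies in $\cS_{\dep(Y)}$, then $\varphi(g\inv Yg)=0$ for
$g\notin E^\times K$, and $\hat\mu_X(Y)=V\varphi(Y)$.
\item On the set of regular elements whose eigenvalues all have valuation
greater than $-\rho$, the distribution $\hat\mu_a$ is independent of $a\in\cC$.
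\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be regular, with $\varphi(W)\ne0$. Choose $y\in F$ so that
$W'=W-y\in A_\nu$ with $\nu$ as large as possible. We claim that, if
$\nu<-\rho$ or $\dep(W)\le-\rho$, then $W'$ is a reduced elliptic element of
$\cS_\nu$ of the same type as $X$.

Suppose that $\nu<-\rho$. For $u\in A_{-\rho-\nu}$,
\begin{equation}
\label{eq:linear}
\tr\bigl(X(1+u)W(1+u)\inv\bigr)\equiv\tr(XW)+\tr(u[W,X])\pmod\pp.
\end{equation}
Averaging over $u$ shows that the leading term of some $K$-conjugate of $W'$
commutes with that of $X$. It comes from $E$ by Lemma \ref{lem:comm}, and not
from $F$ by the choice of $y$. The claim follows in this case.

Otherwise $\nu=\dep(W)=-\rho$. If $X$ is ramified, then $W'$ has an eigenvalue
whose valuation $\nu$ has denominator $\ell$. So $W'$ is elliptic and
$\ord(\det W')=\ell\nu$, which gives the claim. If $X$ is unramified, then
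$\varphi(W')$ depends only on the class of the reduction $\bar W$ of
$\varpi^\rho W'$. Viewed in this way, $\varphi$ sums to zero over every coset
of the nilradical $\nn$ of a proper parabolic subalgebra over $\ff$, because
the reduction of $\varpi^{-\rho}X$ lies in no such subalgebra. Now $c_{\bar W}$
is not a power of a linear polynomial. If it were reducible, it would have two
coprime factors, as $\ell$ is prime. Some coset $\bar W+\nn$ would then consist
of conjugates of $\bar W$, forcing $\varphi(W')=0$. This proves the claim.

By the claim and Lemma \ref{lem:unique}, at most one $g$ contributes to
\eqref{eq:cut} at any $Y$ with $\dep(Y)\le-\rho$. This proves (1).

For (2), Lemma \ref{lem:unique} lets us represent all $a\in\cC$ in the same
$\cS_\rho$, so that they share $K$ and the filtration. By \eqref{eq:cut}, it is
enough to show that $\varphi(W)$ is independent of $a$ when the eigenvalues of
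$W$ have valuation greater than $-\rho$. If $\varphi(W)\ne0$, the claim gives
$\nu\ge-\rho$, and then $\ord(y)\ge-\rho$. So we may assume that
$W\in A_{-\rho}$. Its image in $A_{-\rho}/A_{(-\rho)+}$ is nilpotent.

In the ramified case, the leading terms of the $K$-conjugates of $X$ are
equidistributed among the $(x_i)\Pi^r$ with a fixed non-zero value of
$\prod x_i$. By nilpotence some co-ordinate of $W$ vanishes, so the average
does not depend on that value.

In the unramified case, take for $\nn$ the nilradical attached to the flag
$(\ker\bar W^i)_i$, where $\bar W\ne0$. It contains $\bar W$. Each $N\in\nn$
has $\dim\ker N^i\ge\dim\ker\bar W^i$ for all $i$, with equality throughout
only if $N$ is conjugate to $\bar W$. So the relations $\varphi(0)=1$ and
$\sum_{N\in\nn}\varphi(N)=0$ determine $\varphi$ on nilpotent classes by
induction.
\end{proof}

\section{Roots of unity}
\label{sec:roots}

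For $p$ odd and $c\in\ff^\times$, put
$G(c)=q^{-1/2}\sum_{a\in\ff}\bar\Phi(ca^2)$. This is a fourth root of unity
that depends only on the square class of $c$. We use the same notation when $c$
is a unit with residue in $\ff$.

\begin{lemma}
\label{lem:gauss}
Let $r$ and $s$ be prime to $\ell$, with $r+s=-2h$ even, and let
$c\in\ff^\times$. Define a quadratic form on $\ff^{\Z/\ell}$ by
$Q(a)=c\sum_i(a_ia_{i+h}-a_ia_{i+h+s})$. Its polar form has radical
$\ker(\sigma-1)^2$, and the average of $\bar\Phi\circ Q$ is
\[
\begin{cases}
q^{-1/2}G((-1)^hc),&\ell=2\ne p,\\
q^{-(\ell-1)/2}\bigl(\frac q\ell\bigr),&2\ne\ell\ne p,\\
q^{-(\ell-2)/2}G(2rsc),&2\ne\ell=p.
\end{cases}
\]
\end{lemma}

\begin{proof}
With respect to the dot product, the polar form is given by the operator
$c\sigma^h(1-\sigma^r)(1-\sigma^s)$. This identifies the radical. If $\ell=2$,
then $Q(a)=(-1)^hc(a_0-a_1)^2$.

If $2\ne\ell\ne p$, then $Q$ is invariant under adding constant vectors, and is
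non-degenerate on the complementary hyperplane $\sum a_i=0$. That hyperplane
has even dimension, so the sum of $\bar\Phi\circ Q$ over it is
$\pm q^{(\ell-1)/2}$. The sum is congruent to $1$ modulo $\ell$, since $\sigma$
preserves $Q$ and permutes the non-zero vectors freely. Euler's criterion gives
the sign.

If $2\ne\ell=p$, put $N=\sigma-1$ and $k=(p-3)/2$. The operator above is
$crsN^2$ plus higher powers of $N$, the adjoint of $N$ is $-\sigma\inv N$, and
$N^{p-1}=\sum_i\sigma^i$. So the image of $N^{k+1}$ is totally isotropic, with
orthogonal space the image of $N^k$. The quotient line is spanned by $N^ke$, for
a standard basis vector $e$, and $Q(N^ke)=\frac12(-1)^kcrs$. The average is
therefore $q^{-k-1/2}G((-1)^k2rsc)$. Finally, $(-1)^k$ is a square modulo $p$.
\end{proof}

\section{Twisted and unramified orbital integrals}
\label{sec:twisted}

In this section, $E/F$ is cyclic and $\kappa$ is a non-trivial character of
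$F^\times/\Nm(E^\times)$. Let $\mu_X^\kappa$ be the product of $\mu_X$ with the
function $gXg\inv\mapsto\kappa(\det g)$.

If $\ell$ is odd, put $\Lambda=1$ and $\eta=1$. If $\ell=2$, put
$\Lambda=\varepsilon(\frac12,\kappa,\Phi)$ and
$\eta(Z)=\kappa((Z-\bar Z)/\iota)$ for $Z\in E\setminus F$, where
$\iota\in E^\times$ has trace $0$ and the bar is Galois conjugation. In both
cases, $\Lambda$ is the Langlands constant of $E/F$.

We quote the following form of automorphic induction. For each unitary
character $\theta$ of $E^\times$, there are an irreducible representation $\pi$
of $\GL_\ell(F)$ and an operator $\mathcal A$ on its space with these
properties.
\begin{enumerate}
\item[(A)] The distribution $f\mapsto\tr(\pi(f)\mathcal A)$ is given by a
locally integrable function $\Theta$. It satisfies
$\Theta(gWg\inv)=\kappa(\det g)\Theta(W)$, vanishes at regular elements that
are not conjugate into $E$, and is given on $E\setminus F$ by
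\[
\Theta(Z)=\eta(Z)|\Nm Z|^{(\ell-1)/2}|D(Z)|^{-1/2}
\sum_{\varsigma\in\Gal(E/F)}\theta(\varsigma Z).
\]
\item[(B)] The Godement--Jacquet factor of $\pi$ is
$\gamma(z,\pi,\Phi)=\Lambda\,\gamma(z,\theta,\Phi\circ\Tr)$.
\end{enumerate}
See \cite{ll,kazhdan,hh,henniart} in characteristic $0$, \cite{hl} in positive
characteristic, and \cite{lemaire} for local integrability. (For odd $\ell$,
the usual transfer factor also involves the value of $\kappa$ on a Vandermonde
product. That product is a norm up to sign, so the value is $1$.)

In characteristic $0$, the next result is a case of Waldspurger's compatibility
of transfer with the Fourier transform \cite{waldspurger:transfer}. We deduce
it from (A) and (B) in order to include all fields.

\begin{thm}
\label{thm:twisted}
The transform $\hat\mu_X^\kappa$ vanishes at regular elements that are not
conjugate into $E$. For $Y\in E\setminus F$ and $g\in\GL_\ell(F)$,
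\[
\hat\mu_X^\kappa(gYg\inv)
=\kappa(-\det g)\Lambda\,\eta(X)\eta(Y)\,|D(Y)|^{-1/2}
\sum_{\varsigma\in\Gal(E/F)}\Phi(\Tr X\varsigma Y).
\]
\end{thm}

\begin{proof}
For $f\in C_c^\infty(M_\ell)$, define a Galois-invariant function on
$E\setminus F$ by $f^E(Z)=\eta(Z)\mu_Z^\kappa(f)$. By translation, it is enough
to test against $f$ supported on invertible regular elements, and then
$f^E\in C_c^\infty(E\setminus F)$. The functional equation
\cite[Theorem 3.3]{gj} is an identity between finite-rank operators on the
space of $\pi$. Composing it with $\mathcal A$ and taking traces gives
\begin{multline*}
\int\hat f(W)\Theta(W\inv)|\det W|^{(1-\ell)/2-z}\,dW\\
=\gamma(z,\pi,\Phi)\int f(W)\Theta(W)|\det W|^{z-(\ell+1)/2}\,dW.
\end{multline*}
We read this as an identity of Laurent series in $q^z$, whose coefficients are
integrals over compact subsets of $\GL_\ell(F)$.

The map $Z\mapsto c_Z$ is $\ell$-to-one on $E\setminus F$, with Jacobian
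$|D(Z)|^{1/2}$, and $\eta(Z\inv)=\kappa(-1)\eta(Z)$. So (A), (B), and Tate's
functional equation turn the identity into
\begin{align*}
\kappa(-1)\int_E(\hat f)^E\,\theta\inv|\Nm|^{-z}
&=\Lambda\,\gamma(z,\theta,\Phi\circ\Tr)\int_Ef^E\,\theta\,|\Nm|^{z-1}\\
&=\Lambda\int_E\widehat{f^E}\,\theta\inv|\Nm|^{-z}.
\end{align*}
Since $\theta$ is arbitrary, $(\hat f)^E=\kappa(-1)\Lambda\widehat{f^E}$ almost
everywhere, and hence on $E\setminus F$ by continuity. Evaluate at $X$, and use
the Jacobian once more.
\end{proof}

\begin{thm}
\label{thm:un}
If $X$ is unramified, $Y$ is regular and reduced, and $\dep(X)+\dep(Y)\le0$,
then
\[
\hat\mu_X(Y)=(-1)^{(\ell-1)(\dep(X)+\dep(Y)+1)}\Delta(Y)\inv
\sum_{Z\in E,\ c_Y(Z)=0}\Phi(\Tr XZ).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:local}(1), we may assume that $Y\in E$, and then
$|D(Y)|^{1/2}=\Delta(Y)$. The character $\kappa\circ\det$ is trivial on
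$E^\times K$, so \eqref{eq:cut} holds for $\hat\mu_X^\kappa$ after inserting
$\kappa(\det g)$. Only the trivial coset contributes at $Y$, whence
$\hat\mu_X(Y)=\hat\mu_X^\kappa(Y)$. If $\ell=2$, then $\kappa(-1)=1$,
$\Lambda=-1$, and $\eta(X)\eta(Y)=(-1)^{\dep(X)+\dep(Y)}$.
\end{proof}

\section{Ramified orbital integrals}
\label{sec:ram}

Now let $X$ be ramified, and $\dep(X)+\dep(Y)\le0$. By Proposition
\ref{prop:local}(1), we need only consider $Y$ that is reduced, elliptic, and
ramified, and we may take $Y\in\cS_{\dep(Y)}$. We assume this throughout the
section. In addition to Notation \ref{notn:ram}, put
\[
s=\ell\,\dep(Y),\qquad m=-r-s,\qquad b=c_Y,\qquad E_s=\{Z\in E:v(Z)=s\}.
\]
Thus $r$ and $s$ are prime to $\ell$, $m\ge0$, and
$\Delta(Y)=q^{-(\ell-1)s/2}$.

\subsection{A phase function}

\begin{defn}
\label{defn:phase}
For $Z\in E_s$, define $F$-linear maps $\lambda_Z:E\to F$ and
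$\partial_Z:E\to E$ by
\[
\lambda_Z\Bigl(\sum_{k=0}^{\ell-1}a_kZ^k\Bigr)=a_{\ell-1},\qquad
\partial_Z\Bigl(\sum_{k=0}^{\ell-1}a_kZ^k\Bigr)=\sum_{k=1}^{\ell-1}ka_kZ^{k-1}.
\]
Put
\[
S(Z)=\Tr(XZ)-\lambda_Z(Xb(Z))\quad\text{and}\quad\tau(Z)=v(b(Z))-\ell s.
\]
\end{defn}

Euler's formula and the orthogonality of the powers of $Z$ give
\begin{equation}
\label{eq:lambda}
\begin{gathered}
\lambda_Z(u)=\Tr(u/c_Z'(Z)),\qquad v(\lambda_Z(u))\ge v(u)-(\ell-1)s,\\
\tau(Z)=v_s(b-c_Z)-\ell s\ge0.
\end{gathered}
\end{equation}
So $S(Z)$ is the trace pairing of $X$ with $Z-b(Z)/c_Z'(Z)$, which is one step
of Weierstrass's iteration for the roots of $b$.

Define $W_Z\in M_\ell$ by $W_Zu=Zu-\lambda_Z(u)b(Z)$. In the basis of powers of
$Z$, this is the companion matrix of $b$. We have
\[
W_Z-Z\in\PP^{s+\tau(Z)}\quad\text{and}\quad\tr(XW_Z)=S(Z).
\]
In particular, $W_Z\in\Ad(K)Y$ when $\tau(Z)>0$.

\begin{prop}
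\label{prop:first}
Let $m>0$ and $h=\lceil m/2\rceil$. Let $I(Z)$ be the average of $\Phi(\tr XW)$
over $W\in\Ad(U^h)W_Z$. Then
\[
\hat\mu_X(Y)=\Delta(Y)\inv q^{(\ell-1)(m+1-2h)/2}
\sum_{\substack{Z\in E_s/\pp_E^{s+h}\\ \tau(Z)\ge h}}I(Z).
\]
For $Z$ in the sum, $I(Z)=\Phi(S(Z))$ if $m$ is odd. If $m$ is even, then
\begin{equation}
\label{eq:even}
I(Z)=\Phi(S(Z))\,q^{-\ell}\sum_{u=a\Pi^h\in\PP^h/\PP^{h+1}}
\bar\Phi(Q(a))\,\Phi\bigl(\tr([X,u](W_Z-Z))\bigr),
\end{equation}
where $Q$ is as in Lemma \ref{lem:gauss}, with $c$ the residue of $XZ\Pi^m$.
\end{prop}

\begin{proof}
Congruence \eqref{eq:linear} holds for $W\in\Ad(K)Y$ and $u\in\PP^{m+1-h}$,
since $2(m+1-h)>m$. So $\Phi(\tr XW)$ is constant on the $U^{m+1-h}$-orbit of
$W$ if $[X,W]\in\PP^{h-m}$, and has average zero there otherwise. By Lemma
\ref{lem:comm}, the first case occurs exactly when $W\in Z+\PP^{s+h}$ for some
$Z\in E_s$. By Lemma \ref{lem:cong}, this coset meets $\Ad(K)Y$ exactly when
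$\tau(Z)\ge h$, and the intersection is then $\Ad(U^h)W_Z$. Its weight in
$V\varphi(Y)$ is $V/n_h$, which is the stated factor by \eqref{eq:volumes}.

If $m$ is odd, then $m+1-h=h$, and we are done. If $m=2h$, then, for
$u\in\PP^h$,
\[
\tr\bigl(X(1+u)W_Z(1+u)\inv\bigr)\equiv
S(Z)+\tr([X,u]W_Z)+\tr(XZu^2-XuZu)
\]
modulo $\pp$. Here $\tr([X,u]Z)=0$, and the last term reduces to $Q(a)$.
\end{proof}

\subsection{Far from zero: the tame case}

\begin{thm}
\label{thm:tame}
If $\ell\ne p$ and $m>0$, then
\[
\hat\mu_X(Y)=\Delta(Y)\inv\sum_{Z\in E,\ b(Z)=0}\gamma(Z)\Phi(\Tr XZ),
\]
where $\gamma(Z)=\bigl(\frac q\ell\bigr)^{m+1}$ for odd $\ell$, and
$\gamma(Z)=G((-1)^{m/2}XZ\Pi^m)$ for $\ell=2$.
\end{thm}

\begin{proof}
The polynomial $b(Zt)/Z^\ell$ has integral coefficients, and its derivative at
$1$ is congruent to the unit $\ell$. By Hensel's lemma, each coset in
Proposition \ref{prop:first} contains exactly one root $Z$ of $b$. For that
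representative, $W_Z=Z$ and $S(Z)=\Tr XZ$. Now apply Lemma \ref{lem:gauss}.
\end{proof}

\subsection{Far from zero: the wild case}

In this subsection, $\ell=p$ and $m>0$. Write the different of $E/F$ as
$\pp_E^{p-1+w}$, so that $w>0$. Put
\[
i_0=\max\Bigl\{\frac m{p+1},\frac{m-w}2\Bigr\}
\quad\text{and}\quad j=\lfloor i_0\rfloor+1.
\]
Thus $i_0$ is the solution of $i+\min\{pi,i+w\}=m$. An equation of this kind
also locates the centre of symmetry of the Herbrand functions in
\cite{bh:carayol}.

\begin{defn}
For $Z\in E_s$ and $\delta\in\pp_E^{s+j}$, put
\[
\chi_Z(\delta)=
\Phi\Bigl(\lambda_Z\bigl(\delta\,b(Z)\,\partial_Z(X)-\Nm(\delta)X\bigr)\Bigr).
\]
We call $Z$ \emph{critical} if $\chi_Z$ is identically $1$.
\end{defn}

\begin{thm}
\label{thm:wild}
Suppose that $\ell=p$ and $m>0$. The critical elements form at most $pq$ cosets
of $\pp_E^{s+j}$, and at most $p$ cosets if $i_0\notin\Z$. The function
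$\Phi\circ S$ is constant on each of them, and
\[
\hat\mu_X(Y)=\gamma\,\Delta(Y)\inv q^{(m+1)/2-j}
\sum_{\substack{Z\in E_s/\pp_E^{s+j}\\ Z\text{ critical}}}\Phi(S(Z)).
\]
Here $\gamma=G(2rs\varpi^m\det(XY))$ if $p$ is odd and $m$ is even, and
$\gamma=1$ otherwise.
\end{thm}

The proof uses three lemmas.

\begin{lemma}
\label{lem:est}
Let $Z\in E_s$.
\begin{enumerate}
\item We have $v(c_Z'(Z))=(p-1)s+w$, and $v(\Tr u)\ge v(u)+w$ for $u\in E$.
\item Let $\xi\in E[t]$ and $\delta\in E$, and write
$\Nm(\xi+x\delta)=\sum_kN_kx^k$ with $N_k\in F[t]$. For $0<k<p$, we have
$v_s(N_k)\ge(p-k)v_s(\xi)+kv(\delta)+w$.
\item We have $[\partial_Z,Z]\in1+\PP^w$ and
$[\partial_Z,X]\in\partial_Z(X)+\PP^{r-s+w}$.
\item The character
$\delta\mapsto\Phi(\lambda_Z(\delta\,b(Z)\,\partial_Z(X)))$ is non-trivial on
$\pp_E^{s+i}$ if and only if $i+\tau(Z)\le m$.
\item The function $\chi_Z$ is a character of $\pp_E^{s+j}$.
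\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, whose bound on $\lambda_Z$ is attained, the minimum of
$v(\Tr u)-v(u)$ is $v(c_Z'(Z))-(p-1)s$. The same reasoning applies with $\Pi$
in place of $Z$, and $c_\Pi'(\Pi)$ generates the different. This gives (1).

The $x$-derivative of $\Nm(\xi+x\delta)$ is the trace of $\delta$ times the
product of the other $p-1$ conjugates of $\xi+x\delta$. That product has
coefficients in $E$. Compare coefficients of $x^{k-1}$, apply (1), and note
that $k$ is a unit. This gives (2).

Evaluating on powers of $Z$ shows that
$[\partial_Z,Z]u=u-\lambda_Z(u)c_Z'(Z)$, which gives the first part of (3). The
second follows on writing $X$ as a polynomial in $Z$ of degree less than $p$.
The dominant monomial of this polynomial is not constant, because $p\nmid r$.
So $v(\partial_Z(X))=r-s$. Since $\Phi\circ\lambda_Z$ is trivial on $\pp_E^a$
exactly when $a>(p-1)s$, we obtain (4).

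Finally, by (2), the failure of $\Nm(\delta)\lambda_Z(X)$ to be additive on
$\pp_E^{s+j}$ has valuation at least $pj+w-m>0$. This gives (5).
\end{proof}

\begin{lemma}
\label{lem:integral}
Let $\cZ\subset E_s$ be defined by $\tau(Z)>m/2$ if $p$ is odd, and by
$\tau(Z)\ge m/2$ if $p=2$. Let $d_sZ$ be the Haar measure on $E$ giving
$\pp_E^s$ measure $1$. Then
\[
\hat\mu_X(Y)=\gamma\,\Delta(Y)\inv q^{(m+1)/2}\int_\cZ\Phi(S(Z))\,d_sZ.
\]
\end{lemma}

\begin{proof}
For odd $m$, this restates Proposition \ref{prop:first}. So let $m=2h$.

Suppose that $p$ is odd. If $\tau(Z)>h$, then the linear term in
\eqref{eq:even} is trivial, and Lemma \ref{lem:gauss} gives
$I(Z)=q^{-(p-2)/2}G(2rsc)\Phi(S(Z))$. Now $c^p$ is the residue of
$\Nm(XZ\Pi^m)$, which is that of $\det(XY)\Nm(\Pi)^m$. Since $m$ is even,
$G(2rsc)=\gamma$.

If instead $\tau(Z)=h$, take $u=\delta\partial_Z\in\PP^h$, with
$\delta\in\pp_E^{s+h}$. By Lemma \ref{lem:est}(3), $[u,Z]$ is congruent to
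$\delta$ modulo $\PP^{s+h+1}$. So the class of $u$ lies in the radical of $Q$,
on which $Q$ vanishes. By the same result, the linear term at $u$ is
$\Phi(\lambda_Z(\delta\,b(Z)\,\partial_Z(X)))$. This is a non-trivial character
of $\delta$, by Lemma \ref{lem:est}(4). Hence $I(Z)=0$, and the formula
follows.

Suppose that $p=2$. The orbit $\Ad(U^h)W_Z$ consists of $q$ orbits of
$U^{h+1}$, and $\Phi(\tr XW)$ is constant on each. Let $Z'$ run over any
representatives for $(Z+\pp_E^{s+h})/\pp_E^{s+h+1}$. The $q$ elements $W_{Z'}$
lie in $\Ad(U^h)W_Z$. They are distinct modulo $\PP^{s+h+1}$, because
$W_{Z'}1=Z'$. So $I(Z)$ is the average of $\Phi\circ S$ over $Z+\pp_E^{s+h}$,
and the formula follows again.
\end{proof}

\begin{lemma}
\label{lem:expand}
Let $Z\in E_s$, $i\ge j$, and $\delta\in\pp_E^{s+i}$. Put $Z'=Z+\delta$. Then
\[
v_s(c_Z-c_{Z'})\ge ps+\min\{pi,i+w\}>ps+m-i_0.
\]
If also $\tau(Z)+i+\min\{i,w\}>m$, then $\Phi(S(Z'))=\Phi(S(Z))\chi_Z(\delta)$.
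\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:est}(2) with $\xi=t-Z'$. Then $c_Z=\sum_kN_k$, where
\[
N_0=c_{Z'},\qquad N_1(Z')=\delta c_{Z'}'(Z'),\qquad N_p=\Nm(\delta),
\]
and $v_s(N_k)\ge ps+ki+w$ for $0<k<p$. This proves the first assertion.

Let $g$ be the linear map $Z^k\mapsto Z'^k$, for $0\le k<p$. Then
$g\in1+\delta\partial_Z+\PP^{2i}\subset U^i$. Since $b-c_Z$ has degree less
than $p$, we have
\begin{equation}
\label{eq:g}
\lambda_{Z'}=\lambda_Zg\inv,\qquad
\partial_{Z'}=g\partial_Zg\inv,\qquad
b(Z')=c_Z(Z')+g(b(Z)).
\end{equation}
Also $\lambda_{Z'}(XN_1(Z'))=\Tr(X\delta)$, by Euler's formula. We obtain the
exact identity
\[
S(Z')-S(Z)=-\sum_{k=2}^p\lambda_{Z'}(XN_k(Z'))
-\lambda_Z\bigl((g\inv Xg-X)b(Z)\bigr).
\]

A term with $2\le k<p$ has valuation at least $2i+w-m>0$. The term with $k=p$
is $-\Nm(\delta)\lambda_{Z'}(X)$. It differs from $-\Nm(\delta)\lambda_Z(X)$ by
an element of valuation at least $(p+1)i-m>0$. Finally, Lemma \ref{lem:est}(3)
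gives
\[
g\inv Xg-X\equiv-\delta[\partial_Z,X]\equiv-\delta\,\partial_Z(X)
\pmod{\PP^{r+i+\min\{i,w\}}}.
\]
So the last term of the identity is $\lambda_Z(\delta\,b(Z)\,\partial_Z(X))$,
up to an element of valuation at least $\tau(Z)+i+\min\{i,w\}-m>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Put $i_1=\max\{m/p,(m-w)/2\}$. Then $i_0\le i_1\le m/2$, and the last
inequality is strict for odd $p$. So
\[
\cZ_1=\{Z\in E_s:\tau(Z)\ge m-i_1\}
\]
is contained in $\cZ$.

\emph{Restriction to $\cZ_1$.} Let $Z\in E_s\setminus\cZ_1$, and put
$i=m-\tau(Z)$. Then $i>i_1$, so $i\ge j$ and $pi>m$. The norm term in $\chi_Z$
is therefore trivial on $\pp_E^{s+i}$. By Lemma \ref{lem:est}(4), $\chi_Z$ is
non-trivial there; in particular, $Z$ is not critical. By Lemma
\ref{lem:expand} and \eqref{eq:lambda}, $\tau$ is constant on $Z+\pp_E^{s+i}$,
and the integral of $\Phi\circ S$ over this coset is zero. So we may replace
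$\cZ$ by $\cZ_1$ in Lemma \ref{lem:integral}.

\emph{Evaluation.} By the first part of Lemma \ref{lem:expand}, $\cZ_1$ is a
union of cosets of $\pp_E^{s+j}$. The second part applies on $\cZ_1$ with
$i=j$, because $2j>2i_0\ge i_1$ and $j+w>(m+w)/2>i_1$. So the integral over
$Z+\pp_E^{s+j}$ is zero unless $Z$ is critical. If $Z$ is critical, then the
integrand is constant on the coset, and every element of the coset is critical.
This proves the formula.

\emph{Counting.} Let $Z$ and $Z'=Z+\delta$ be critical, with $v(\delta)=s+i$
and $i<i_0$. Since $\tau(Z)$ and $\tau(Z')$ are positive, the norms of $Z$ and
$Z'$ have the same leading term. So $(Z'/Z)^p\equiv1$ modulo $\pp_E$, and
$i\ge1$. Put
\[
x=\min\{(p-1)i,w\}\quad\text{and}\quad e=m-i-x.
\]
The equation defining $i_0$ gives $e>i_0>i$. Hence $x+2i<m$. It follows that
$x<(p-1)m/(p+1)$ and $x<(m+w)/2$, so that $x<m-i_1$.

The relations \eqref{eq:g} still hold, with $g\in U^i$. For
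$\epsilon\in\pp_E^{s+e}$, they show that
\[
1=\chi_{Z'}(\epsilon)\chi_Z(\epsilon)\inv
=\Phi\bigl(\lambda_Z(\epsilon\,c_Z(Z')\,\partial_Z(X))\bigr).
\]
Indeed, as $Z,Z'\in\cZ_1$, the error in the linear term has valuation at least
$e+i-i_1=m-i_1-x>0$. The error in the norm term has valuation at least
$pe+i-m=(p-1)e-x>0$. We conclude that $v(c_Z(Z'))>ps+i+x$.

On the other hand, Taylor's formula and Lemma \ref{lem:est}(1) give
\[
c_Z(Z')\equiv c_Z'(Z)\delta+\delta^p\pmod{\pp_E^{ps+2i+w}}.
\]
The two terms on the right have valuations $ps+i+w$ and $ps+pi$, the smaller of
which is $ps+i+x$. Their leading terms must therefore cancel. Thus $i=w/(p-1)$,
and there are at most $p-1$ possibilities for the leading term of $\delta$.

Applying this to every pair of critical elements shows that they lie in at most
$p$ cosets of $\pp_E^{s+\lceil i_0\rceil}$. Since $j=\lceil i_0\rceil$ if
$i_0\notin\Z$, and $j=i_0+1$ otherwise, the bounds follow.
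\end{proof}

\begin{cor}
\label{cor:vanish}
If $m>p^2w/(p-1)^2$, then $\hat\mu_X(Y)=0$ unless $Y$ is conjugate into $E$.
\end{cor}

\begin{proof}
The hypothesis gives $m-i_1>pw/(p-1)$. So a critical $Z$ has
$\tau(Z)>pw/(p-1)$. Consider the monic polynomial $b(Z+Zt)/Z^p$ over $E$. Its
constant term has valuation $\tau(Z)$. By \eqref{eq:lambda} and Lemma
\ref{lem:est}(1), its linear coefficient has valuation $w$, and its other
non-leading coefficients have valuation at least $w$. Either $b(Z)=0$, or the
Newton polygon has a side of length $1$. In both cases $b$ has a root in $E$.
\end{proof}

\begin{example}
\label{ex:Q2}
Some hypothesis on $m$ is needed in the corollary. Take $F=\mathbb Q_2$,
$\Phi(x)=e^{\pi\mathrm ix}$ on $\Z[1/2]$, $X=\sqrt2/4$, and $s=1$. Then $m=w=2$
and $j=1$, and the only coset is that of $Z=\sqrt2$. For $b=t^2-2$ we have
$\chi_Z(2)=-1$, so $\hat\mu_X(Y)=0$. For $b=t^2-2t+2$ we have
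$\chi_Z(2)=\chi_Z(2\sqrt2)=1$ and $S(Z)=0$. So $\hat\mu_X(Y)=2$, although $Y$
generates $\mathbb Q_2(\sqrt{-1})$.
\end{example}

\subsection{The bad shell}

Here $p$ is again arbitrary.

\begin{thm}
\label{thm:bad}
If $m=0$, and $\xi\in\ff^\times$ is the residue of $\det(XY)$, then
\[
\hat\mu_X(Y)=\Delta(Y)\inv q^{-(\ell-1)/2}
\sum_{\substack{x_1,\dots,x_\ell\in\ff^\times\\ x_1\cdots x_\ell=\xi}}
\bar\Phi(x_1+\dots+x_\ell).
\]
\end{thm}

\begin{proof}
As $k$ runs over $K$, the leading term of $XkYk\inv$ is equidistributed among
the $(q-1)^{\ell-1}$ tuples with product $\xi$, because $s$ is prime to $\ell$.
Now use Proposition \ref{prop:local}(1) and \eqref{eq:volumes}.
\end{proof}

\section{Close to zero}
\label{sec:close}

By Proposition \ref{prop:local}(2), close to zero we may replace $\mu_X$ by its
average over $\cC$. We express this average through characteristic functions of
Moy--Prasad domains. Their Fourier transforms are the Lie algebra depth
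projectors of \cite{bkv}, studied for $\SL_2$ in \cite{moy}.

\begin{notn}
For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$, put
$N_i=\alpha_1+\dots+\alpha_i$. For regular $Y\in M_n$, put
\[
I_\alpha(Y)=\sum_{\substack{c_Y=b_1\cdots b_k\\ \deg b_i=\alpha_i}}
\ \prod_{i<j}|\Res(b_i,b_j)|\inv.
\]
In sums over $\alpha$, the letter $k$ denotes the number of parts. Let
$P_{>\rho}$ (respectively, $P_{\ge\rho}$) be the characteristic function of the
set of matrices all of whose eigenvalues have valuation $>\rho$ (respectively,
$\ge\rho$).
\end{notn}

\begin{prop}
\label{prop:domain}
Let $n\ge1$ and $\rho\in\mathbb R$. Take either $P=P_{>\rho}$ and
$\beta(N)=\lfloor\rho N\rfloor$, or $P=P_{\ge\rho}$ and
$\beta(N)=\lceil\rho N\rceil-1$. If $Y\in M_n$ is regular and invertible, and
its eigenvalues have valuation greater than $-\rho$, then
\[
\hat P(Y)=q^{-n/2}\sum_\alpha(-1)^{n-k}
q^{-\sum_i\alpha_i\beta(N_i)}I_\alpha(Y).
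\]
\end{prop}

\begin{proof}
We first invert the slope decomposition, as in the formula for compact traces
\cite{clozel} and the Harder--Narasimhan recursion \cite{reineke}.

Functions on separable monic polynomials with non-zero constant term form an
algebra under \eqref{eq:ind}. It is bigraded by the degree $a$ and the
valuation $d$ of the constant term. Infinite sums make sense, since a
polynomial has only finitely many factorisations. Let $e_{a,d}$ be the
characteristic function of bidegree $(a,d)$. Define a second associative
product by $f\circ f'=q^{-da'}f*f'$, for $f$ and $f'$ of bidegrees $(a,d)$ and
$(a',d')$.

For $a>0$, call $(a,d)$ \emph{low} if $d\le\beta(a)$, and \emph{high}
otherwise. Each kind is closed under addition. Let $P'$ be the characteristic
function of the polynomials all of whose roots violate the inequality defining
$P$. If $P'(b_1)=P(b_2)=1$, then $|\Res(b_1,b_2)|=|b_1(0)|^{\deg b_2}$. So
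factorisation by slopes gives
\[
P'\circ P=1+\sum_{a>0}\sum_de_{a,d}.
\]
Let $B=\sum(-1)^ke_{\alpha_1,d_1}\circ\dots\circ e_{\alpha_k,d_k}$, summed over
the sequences, of any length $k\ge0$, all of whose non-empty partial sums are
low. After cancellation,
\begin{equation}
\label{eq:HN}
B\circ P'\circ P
=1+\sum(-1)^{k-1}e_{\alpha_1,d_1}\circ\dots\circ e_{\alpha_k,d_k},
\end{equation}
where now the proper partial sums are low and the total is high. Multiplying on
the right by the inverse of $P$ shows that $B\circ P'-1$ lives in high
bidegrees. It also lives in low bidegrees, so it vanishes. Thus \eqref{eq:HN}
is a formula for $P$.

Next, the functional equation \cite{gj} for the trivial representation of
$\GL_a(F)$ reads
\[
\int\hat f\,|\det|^z=(-1)^{a-1}q^{-a/2}\,\frac{q^{-z}-1}{1-q^{-z-a}}
\int f\,|\det|^{-a-z}.
\]
The factor is found by taking for $f$ the characteristic function of $M_a(R)$,
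whose zeta integral is proportional to $\prod_{i=1}^a(1-q^{-z-i})\inv$.
Comparing coefficients gives, on invertible matrices,
\[
\hat e_{a,d}=(-1)^{a-1}q^{-a/2-ad}\sum_{d'}g_a(d+d')\,e_{a,d'},
\]
where $g_a(i)$ is $0$, $-1$, or $q^a-1$ according as $i<0$, $i=0$, or $i>0$.
For $c+\beta\ge0$, summing geometric series gives
\begin{equation}
\label{eq:telescope}
\sum_{D>\beta}q^{-aD}g_a(c+D)=q^{-a\beta},\qquad
\sum_{D\le\beta}q^{-aD}g_a(c+D)=-q^{-a\beta}.
\end{equation}

Now transform \eqref{eq:HN} term by term. This is legitimate: for a fixed total
bidegree only finitely many terms meet a given compact set, and the sum over
total bidegrees converges boundedly to $P$. Put $D_i=d_1+\dots+d_i$ and
$D_0=0$. Consider a factorisation $c_Y=b_1\cdots b_k$ with bidegrees
$(\alpha_i,d_i')$. The coefficient of its product of resultants in $\hat P(Y)$
is the absolutely convergent sum
\[
(-1)^{k-1}(-1)^{n-k}q^{-n/2}
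\sum_{\substack{D_i\le\beta(N_i)\ (i<k)\\ D_k>\beta(N_k)}}
\ \prod_{i=1}^kq^{-\alpha_iD_i}g_{\alpha_i}(d_i'-D_{i-1}+D_i).
\]
We have $d_i'>-\rho\alpha_i$, $D_{i-1}\le\rho N_{i-1}$, and
$\beta(N_i)\ge\rho N_i-1$. So the integer $d_i'-D_{i-1}+\beta(N_i)$ is
non-negative, and \eqref{eq:telescope} applies successively to
$D_k,D_{k-1},\dots,D_1$. The resulting $k-1$ signs cancel $(-1)^{k-1}$.
\end{proof}

\begin{thm}
\label{thm:close}
If $Y$ is regular and reduced, and $\dep(X)+\dep(Y)>0$, then
\[
\hat\mu_X(Y)=\sum_\alpha(-1)^{\ell-k}c_\alpha(X)I_\alpha(Y),
\]
the sum being over the compositions of $\ell$, where
\[
c_\alpha(X)=\begin{cases}
\dfrac\ell k\,q^{-\rho\sum_i\alpha_i(\alpha_i-1)/2},&X\text{ unramified},\\[2ex]
\dfrac{q^{\alpha_k}-1}{q-1}\,
q^{((\ell+1)r+1-\ell)/2-\sum_i\alpha_i\lfloor rN_i/\ell\rfloor},
&X\text{ ramified}.
\end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{eq:translate}, we may add a small scalar to make $Y$ invertible. Let
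$1_\cC$ be the characteristic function of $\{W:c_W\in\cC\}$. Proposition
\ref{prop:local}(2) gives $\hat\mu_X=\hat1_\cC/\meas(\cC)$ near $Y$.

If $X$ is ramified, then $1_\cC=P_{\ge\rho}-P_{>\rho}$ almost everywhere. The
two functions $\beta$ agree for $0<N<\ell$, and take the values $r-1$ and $r$
at $N=\ell$. Apply Proposition \ref{prop:domain} and \eqref{eq:volumes}.

If $X$ is unramified, then by scaling we may take $\rho=0$. Work in the
commutative algebra of functions on separable monic polynomials of all degrees,
with product $*$. By Hensel's lemma, $P_{\ge0}$ is the product, over monic
irreducible $\bar a\in\ff[t]$, of the characteristic functions of the
polynomials that reduce to a power of $\bar a$. Take logarithms. Only $\bar a$
of degree $1$ or $\ell$ contribute in degree $\ell$, so
\[
1_\cC(W)=(\log P_{\ge0})(W)-\sum_{y\in R/\pp}(\log P_{>0})(W-y).
\]
Translation by $y$ multiplies the Fourier transform at $Y$ by
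$\Phi(y\tr Y)=1$.

Let $C$ be the function equal to $(-1)^{a-1}q^{-a/2}$ in each degree $a>0$. In
the range of Proposition \ref{prop:domain}, we have $\hat P_{>0}=(1-C)\inv$,
and $\hat P_{\ge0}=q^n\hat P_{>0}$ in degree $n$. Therefore
\[
\hat1_\cC(Y)=(q^\ell-q)q^{-\ell/2}\sum_\alpha\frac{(-1)^{\ell-k}}kI_\alpha(Y).
\]
It remains to divide by $\meas(\cC)=\ell\inv(q^\ell-q)q^{-\ell/2}$.
\end{proof}

\section{The special linear group}
\label{sec:sl}

Let $G=\SL_\ell(F)$ and $\mathfrak g=\mathfrak{sl}_\ell(F)$. The trace pairing
identifies $\mathfrak g^*$ with $M_\ell/F$, in every characteristic. Let $X$
now be any regular element of $M_\ell$, and $X^*$ its image in $\mathfrak g^*$.
We normalise the orbital integral $\mu^G_{X^*}$ as the image in $\mathfrak g^*$
of the restriction of $\mu_X$ to $\Ad(G)X$, which is open in the
$\GL_\ell(F)$-orbit.

\begin{thm}
\label{thm:main}
Let $F$ be any non-Archimedean local field and $\ell$ any prime. For regular
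$Y\in\mathfrak g$, we have $\hat\mu^G_{X^*}(Y)=\hat\mu_X(Y)$, unless $E=F[X]$
is a cyclic field extension of $F$. In that case
\[
\hat\mu^G_{X^*}(Y)=\frac1\ell\Bigl(\hat\mu_X(Y)
+\sum_{\kappa\ne1}\hat\mu_X^\kappa(Y)\Bigr),
\]
where $\kappa$ runs over characters of $F^\times/\Nm(E^\times)$, and
$\hat\mu_X^\kappa$ is given by Theorem \ref{thm:twisted}.

Suppose that $X$ is elliptic, and let $Y\in M_\ell$ be regular. After $X$ and
$Y$ have been made reduced by \eqref{eq:translate}, the value $\hat\mu_X(Y)$ is
as follows.
\begin{enumerate}
\item If $\dep(X)+\dep(Y)>0$, it is given by Theorem \ref{thm:close}.
\item If $\dep(X)+\dep(Y)\le0$, it is zero unless $Y$ is elliptic of the same
type as $X$.
\item If both are unramified and $\dep(X)+\dep(Y)\le0$, it is given by Theorem
\ref{thm:un}.
\item If both are ramified and $\dep(X)+\dep(Y)=0$, it is given by Theorem
\ref{thm:bad}.
\item If both are ramified and $\dep(X)+\dep(Y)<0$, it is given by Theorem
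\ref{thm:tame} for $\ell\ne p$, and by Theorem \ref{thm:wild} for $\ell=p$.
\end{enumerate}
More generally, these values, \eqref{eq:ind}, and \eqref{eq:blocks} give
$\hat\mu_X$ on the regular set whenever every irreducible factor of $c_X$ has
degree $1$ or a prime. For $\ell=2$ and $\ell=3$, this includes every regular
$X$.
\end{thm}

\begin{proof}
Only the first paragraph remains to be proved. The $G$-orbits in the conjugacy
class of $X$ are indexed by $F^\times/\det(F[X]^\times)$. If $X$ is not
elliptic, this group is trivial, since the degrees of the factors of $c_X$ have
greatest common divisor $1$. If $X$ is elliptic, then by class field theory it
has order $\ell$ when $E/F$ is cyclic, and is trivial otherwise. So the
restriction $T$ of $\mu_X$ to $\Ad(G)X$ is $\ell\inv\sum_\kappa\mu_X^\kappa$ in
the cyclic case, and $\mu_X$ otherwise. Both sides of Theorem
\ref{thm:twisted} change by the same factor when a scalar is added to $X$, so
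that theorem applies whether or not $X$ is reduced.

The distribution $\hat T$ is a locally constant function on the regular set.
This is Harish-Chandra's theorem in general, and our formul\ae\ exhibit it in
all the cases listed. To restrict to $\mathfrak g$, choose $H\in M_\ell$ of
trace $1$, and normalise the measure on $\mathfrak g$ by the decomposition
$M_\ell=\mathfrak g\oplus FH$. For $f\in C_c^\infty(\mathfrak g)$ with regular
support, let $f_N(Y+tH)$ be $f(Y)/\meas(\pp^N)$ for $t\in\pp^N$, and $0$
otherwise. Then $\hat f_N(W)$ equals $\hat f(W)$ if $\tr(HW)\in\pp^{1-N}$, and
vanishes otherwise. The conjugacy class of $X$ meets the pre-image of the
support of $\hat f$ in a compact set, since matrices with fixed eigenvalues
that are bounded modulo scalars are bounded. So
$\hat\mu^G_{X^*}(f)=\hat T(f_N)$ for large $N$, and for large $N$ this is
$\int_{\mathfrak g}f(Y)\hat T(Y)\,dY$.
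\end{proof}

\begin{rem}
For $\ell=2$ and odd $p$, Theorem \ref{thm:main} recovers the tables of
\cite{spice:sl2}, up to the normalisation of measures and one correction. For
split $X^*$, formula \eqref{eq:blocks} shows that the transform vanishes at all
elliptic elements. So the constant term $c_0(X^*)$, given as $-2q\inv$ in the
2010 arXiv version of that paper, is $0$.
\end{rem}

\end{document}
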